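\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\widetilde O}

\title{Weighted Minimum $k$-Cut by Forest Packing:\\ A Short Proof of the $n^{k-1}$ Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vaughn recently showed that, for $k\ge3$, a minimum $k$-cut of a weighted
graph can be found with high probability in $k^{O(k^2)}n^{k-1}\log^2n$
time, and deterministically in $k^{O(k^2)}n^{k-1}\log^{O(1)}n$ time, once
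parallel edges have been merged. We give a short proof of both bounds.

One algorithm handles every $k$. It packs forests with $k-1$ components in
a skeleton of the graph, uses them to list $k^{O(k)}n$ candidates for a
side of the optimum, and recurses. For $k=3$, each candidate is completed
by a Monge search that works directly on a forest. The randomized and
deterministic versions differ only in how they obtain the forests. We build
the deterministic skeleton from expander decomposition, by rounding the
capacity matrix in a suitable vertex order. No deterministic minimum-cut
algorithm is used.
\end{abstract}

\section{Introduction}

In the Minimum $k$-Cut problem we are given an undirected graph with edge
capacities and must split its vertices into $k$ nonempty parts, minimizing
the capacity between parts. We denote the optimum by $\lambda_k(G)$.
Capacities are positive integers whose sum is polynomial in the number $n$
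of vertices.

Polynomial time for fixed $k$ is due to Goldschmidt and
Hochbaum~\cite{GH94}. Random contraction~\cite{KS96} and tree
packing~\cite{Tho08,CQX19} brought the exponent down to about $2k$, and
Gupta, Harris, Lee, and Li~\cite{GHLL22} reached $n^k(\log n)^{O(k^2)}$
randomized time. Li and Vaughn~\cite{LV26a} obtained
$\tO_k(n^{k-2}(m+n))$ on graphs with $m$ edges. Vaughn~\cite{Vau26} then
achieved exponent $k-1$ at every density, with or without randomness.

The proof in~\cite{Vau26} is long. Its $3$-cut algorithm classifies the
ways in which a tree can cross the optimum and repairs trees using
rectangle nets. Its reduction from $k$ to $3$ turns the sunflower argument
of~\cite{GHLL22} into an algorithm. Its derandomization has separate
treatments of $k=3$, $k=4$, and $k\ge5$, and the first two require
reworking the deterministic minimum-cut construction of Henzinger, Li, Rao,
and Wang~\cite{HLRW24} for a wider range of cuts.

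\paragraph{Our results.}
We prove the main theorem of~\cite{Vau26} without any of these steps.

\begin{theorem}[Weighted Minimum $k$-Cut]
\label{thm:main}
Let $k\ge3$. After $O(m)$ time spent merging parallel edges, a minimum
$k$-cut of a weighted multigraph with $n$ vertices and $m$ edges can be
found with high probability in $k^{O(k^2)}n^{k-1}\log^2n$ time, and
deterministically in $k^{O(k^2)}n^{k-1}\log^{O(1)}n$ time.
\end{theorem}

Besides textbook algorithms, we cite five results. Both versions use Monge
matrix searching~\cite{AKMSW87}. The randomized version uses Karger's
sampling theorem~\cite{Kar99} and minimum-cut algorithm~\cite{Kar00}. The
deterministic version uses expander decomposition~\cite{LS21} and an
inequality for Schatten norms~\cite{BCL94}. Each is stated where it is
needed. Everything about $k$-cuts is proved here.

\paragraph{Listing the light cuts.}
We follow the recursion of~\cite{LV26a}. After a perturbation, some side of
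the optimum has boundary strictly below $2\lambda_k/k$, and only
$k^{O(k)}n$ cuts are that light. The count is due to~\cite{GHLL22}. We
reprove it using their contraction scheme, but without sunflowers.

To list these cuts we use Karger's combination of a skeleton and a
packing~\cite{Kar00}. We pack forests with exactly $k-1$ components, in the
spirit of Quanrud's forest packings~\cite{Qua22}. Very small cuts obstruct
a packing of spanning trees, and~\cite{Vau26} removes them by preprocessing
and contraction. They do not obstruct a packing of these forests. For every
$k$, a light cut crosses fewer than four forest edges on average.

\paragraph{Completing a $3$-cut.}
Let $(A,B,C)$ be an optimum whose lightest side is $A$. Unless $A$ is the
global minimum cut, some forest has at most two edges between $B$ and $C$.
As in~\cite{Vau26}, we find them in $O(n\log n)$ time per candidate $A$,
using prefix sums and the heavy-path Monge search of~\cite{MN20,GMW21}. We
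use one fact about $(B,C)$: each side of a minimum cut of value $z$ is
internally $z/2$-connected. Given one of the two edges, this fact locates a
vertex below the other. Hence the forest never has to be repaired into a
tree, and crossing patterns play no role.

\paragraph{Derandomization.}
We compute a vertex order in which every cut of value at most $\lambda_k$
consists of polylogarithmically many intervals. The value of such a cut is
a sum over few dyadic rectangles of the capacity matrix. Rounding the
matrix while preserving all dyadic rectangles, and adding a light path
along the order, gives a skeleton.

Several ideas here come from earlier work. Combining a graph that is
accurate on simple cuts with one that protects all other cuts goes back to
Li~\cite{Li21}; see also~\cite{HLRW24} and Lee's cut-query
algorithm~\cite{Lee26}. The order is built like the low-crossing paths of
Chazelle and Welzl~\cite{CW89}, with terminals thinned by expander
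decomposition as in Li and Panigrahi~\cite{LP20}. To afford this on dense
graphs we first sparsify. Our sparsifier is a stripped-down cut version of
the construction of Li and Vaughn~\cite{LV26b}, from which we take the use
of expanders, matchings, and recursive blocks.

\paragraph{Organization.}
Section~\ref{sec:light} counts and lists the light cuts, and
Section~\ref{sec:three} completes a side of a minimum $3$-cut.
Section~\ref{sec:reduction} assembles the algorithm and proves the
randomized bound. Section~\ref{sec:det} proves the deterministic bound.

\section{Preliminaries}

\paragraph{Conventions.}
The letter $n$ always denotes the number of vertices of the original input,
and $2\le k\le n$. Logarithmic factors, $\tO(\cdot)$, and high probability
refer to this $n$, also in recursive calls. High probability means
$1-n^{-a}$, where the constant $a$ can be made arbitrarily large. We work
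on a word RAM and store $G=(V,E,c)$ as a matrix, with parallel edges
merged.

\paragraph{Cut notation.}
For disjoint $X,Y\subseteq V$, let $c(X,Y)$ be the capacity between them.
The \emph{boundary} of $S$ is $c(S):=c(S,V\setminus S)$, so that
\begin{equation}
\label{eq:identity}
2c(X,Y)=c(X)+c(Y)-c(X\cup Y).
\end{equation}
A subscript indicates another graph. Edges of an unweighted graph or forest
have capacity one. We write $G-A$ for the subgraph induced by
$V\setminus A$. The parts of a $k$-cut are its \emph{sides}, and their
boundaries add up to twice its value. A \emph{cut} is a $2$-cut.

\begin{definition}[Light and small sets]
Write $\lambda:=\lambda_k(G)$. A set $S\subseteq V$, or the cut it defines,
is \emph{light} if $c(S)<2\lambda/k$ and \emph{small} if
$c(S)<\lambda/(k-1)$.
\end{definition}

\begin{lemma}[Atoms]
\label{lem:atoms}
There is a partition of $V$ into at most $k-1$ \emph{atoms} such that every
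small set is a union of atoms. In particular, any partition of $V$ has at
most $k-1$ small parts.
\end{lemma}

\begin{proof}
Start from $\{V\}$. While some small set is not a union of parts, refine
the partition by that set. If this ever produces $k$ or more parts, it
first does so after at most $k-1$ steps, when the value is still below
$\lambda$. Merging parts would then give a $k$-cut of value below
$\lambda$.
\end{proof}

\begin{lemma}[Perturbation]
\label{lem:perturb}
Fix $r\in V$. Form $G'$ by multiplying all capacities by $n$ and adding a
unit edge from $r$ to every other vertex. Then $G'$ is connected, and its
minimum $k$-cuts are minimum in $G$. If $k\ge3$, each of them has a side
that is light in $G'$.
\end{lemma}

\begin{proof}
The new edges connect the graph and add less than $n$ to the value of any
partition. This gives the first two claims. Let $(A_1,\dots,A_k)$ be a
minimum $k$-cut of $G'$ with $r\in A_k$. Modulo $n$, the boundaries of
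$A_1$ and $A_k$ are $|A_1|$ and $|V\setminus A_k|$. For $k\ge3$ we have
$0<|A_1|<|V\setminus A_k|<n$. So the boundaries are not all equal, and one
of them is below their average $2\lambda_k(G')/k$.
\end{proof}

\paragraph{Forests and capacity tables.}
A forest on $V$ need not be a subgraph of $G$. Given such a forest $F$,
root its components and list $V$ in preorder. Every rooted subtree is then
an interval. The \emph{table} of $F$ holds the two-dimensional prefix sums
of the capacity matrix in this order, and is built in $O(n^2)$ time. If $X$
and $Y$ are disjoint Boolean combinations of $t$ intervals, the table
gives $c(X,Y)$ in $O(t^2)$ time.

\section{Listing the Light Cuts}
\label{sec:light}

In this section $G$ is connected and has at least $k$ vertices. We put
$\eps:=1/(100k^3)$.

\subsection{Counting the Light Cuts}

\begin{lemma}[Number of light cuts]
\label{lem:count}
For $k\ge3$ there are at most $M_kn$ light cuts, where $M_k=k^{O(k)}$.
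\end{lemma}

\begin{proof}
This proof and that of Lemma~\ref{lem:atoms} use only that every $k$-cut
has value at least $\lambda$. That property survives contraction, so we
keep $\lambda$ fixed when contracting. Let $\beta:=2\lambda/k$ and
$\nu:=|V|$.

We first count the light sets $S$ with $|S|\le k$. Call an edge
\emph{heavy} if its capacity is at least $2\beta/k^3$. A vertex of such an
$S$ has at most $k+k^3/2\le k^3$ heavy edges. Let $Q$ be a component of the
graph of heavy edges inside $S$. At most $k^2/4$ edges join $Q$ to
$S\setminus Q$, and none is heavy. By~\eqref{eq:identity},
\[
c(Q)+c(S\setminus Q)<\beta+\frac\beta k<\frac{2\lambda}{k-1}.
\]
Thus $Q$ or $S\setminus Q$ is small. Either every component is small, and
$S$ is a union of atoms, or $S$ is the union of one component $Q$ and some
atoms. The set $Q$ is traced by a walk of at most $2k$ heavy edges, with at
most $k^3$ choices per step. So there are at most $D\nu$ such sets $S$,
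where $D=k^{O(k)}$.

We now show by induction on $\nu>k$ that there are at most
$(k+1)D(\nu-k)$ light cuts. This suffices, since for $\nu=k$ there are at
most $2^k$ cuts. If every light cut has a side with at most $k$ vertices,
the bound follows from $\nu\le(k+1)(\nu-k)$.

Otherwise, take a light cut $(X,V\setminus X)$ with more than $k$ vertices
on each side. Refine it as follows: while the subgraph induced by some part
has a cut of value below $\beta/2$, split that part along it. With $j$
parts the partition has value below $j\beta/2$, so the process stops with
$j<k$. Splitting any remaining part costs at least $\beta/2$, so a light
cut splits at most one part.

Let $G_1$ be obtained by contracting each part inside $X$, and $G_2$ by
contracting each part outside $X$. Every light cut survives in $G_1$ or
$G_2$. Their numbers of vertices satisfy $k<\nu_1,\nu_2<\nu$ and
$\nu_1+\nu_2=\nu+j$. Hence $(\nu_1-k)+(\nu_2-k)\le\nu-k$, and the induction
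closes.
\end{proof}

\subsection{Skeletons}

\begin{definition}[Estimate and skeleton]
A number $\Lambda$ is an \emph{estimate} if
$\Lambda\le\lambda\le k\Lambda$. An unweighted multigraph $H$ on $V$ with
$n^{O(1)}$ edges is a \emph{skeleton of scale $W$} if
\begin{align}
Wc_H(S)&\ge\min\{c(S),\lambda\}-\eps\lambda
  &&\text{for every }S\subseteq V,\label{eq:lower}\\
Wc_H(S)&\le c(S)+\eps\lambda
  &&\text{whenever }c(S)\le\lambda.\label{eq:upper}
\end{align}
We store $H$ as a matrix of multiplicities.
\end{definition}

We use two results of Karger. First, a minimum cut can be found with high
probability in $O(n^2\log n)$ time~\cite{Kar00}. Second, suppose that the
edges of a graph on at most $n$ vertices have independent random capacities
in $[0,W]$, and that every cut has expected value at least
$C_0\eta^{-2}W\log n$, where $0<\eta<1$ and $C_0$ is a large constant. Then
with high probability all cuts are within a factor $1\pm\eta$ of their
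expectations~\cite{Kar99}.

\begin{lemma}[Random skeleton]
\label{lem:random}
In $O(kn^2\log n)$ time one can compute $\Lambda$, $W$, and $H$, with
$\Lambda/W=k^{O(1)}\log n$, such that with high probability $\Lambda$ is an
estimate and $H$ is a skeleton of scale $W$.
\end{lemma}

\begin{proof}
As in~\cite{SV95}, start from $\{V\}$ and, $k-1$ times, split one part in
two as cheaply as possible. This takes $O(k)$ minimum-cut computations. Let
$\Lambda$ be the largest cost of a step. The result is a $k$-cut, so
$\lambda\le k\Lambda$. At every step a minimum $k$-cut splits some current
part, so $\Lambda\le\lambda$.

Put $\eta:=\eps/2$ and $W:=\eta^2\Lambda/(C_0k\log n)$. Independently for
each edge $e$, round $c(e)/W$ to an adjacent integer without bias, and put
that many copies of $e$ in $H$.

For the analysis only, connect the atoms by at most $k-2$ extra edges of
fixed capacity $\lambda/(k-1)$. Every cut now has expected value at least
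$\Lambda/k$, and no cut has gained more than $\lambda$. Divide all edges
into pieces of capacity at most $W$ and apply the sampling theorem. It
gives $|Wc_H(S)-c(S)|\le\eta(c(S)+\lambda)$ for all $S$, which
implies~\eqref{eq:lower} and~\eqref{eq:upper}.
\end{proof}

\subsection{Packing Forests}

The next proof is the usual multiplicative-weights analysis of greedy
packing~\cite{PST95,Tho08}.

\begin{lemma}[Forest packing]
\label{lem:packing}
Given an estimate $\Lambda$ and a skeleton of scale $W\le\Lambda$, one can
deterministically compute $N=k^{O(1)}(\Lambda/W)\log n$ forests on $V$,
each with $k-1$ components, in $O(Nn^2)$ time. If $F$ is a uniformly random
one of them, and $X,Y$ are disjoint sets with
$c(X),c(Y),c(X\cup Y)\le\lambda$, then
\[
\mathbb E\,c_F(X,Y)\le2(k-1)\frac{c(X,Y)}\lambda+\frac1{10k}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=(1-k\eps)\lambda/(2(k-1)W)$. A partition with $r\ge k$ parts has
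at least $r-k+1$ parts that are not small. By~\eqref{eq:lower}, each of
these has boundary at least $2\tau$ in $H$. Therefore
\begin{equation}
\label{eq:partition}
\text{at least $\tau(r-k+1)$ edges of $H$ join different parts.}
\end{equation}
In particular, $H$ has at most $k-1$ components.

Let $N:=\lceil k(\Lambda/W)\eps^{-2}\ln|E(H)|\rceil$, so that
$N\ge\tau\eps^{-2}\ln|E(H)|$. Choose the forests one at a time. An edge of
$H$ used by $u(e)$ earlier forests has length $\ell(e):=(1+\eps)^{u(e)}$.
The next forest $F$ is a minimum spanning forest of $H$, with its longest
edges deleted until there are $k-1$ components. Only the least used copy of
each edge matters, so Prim's algorithm finds $F$ in $O(n^2)$ time.

Suppose that the edges of length at most $x$ form $r$ components. Then $F$
has $\max\{0,r-k+1\}$ edges longer than $x$, and by~\eqref{eq:partition}
$H$ has at least $\tau$ times as many. Integrating over $x\ge0$ gives
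$\tau\,\ell(F)\le\ell(H)$. So each step multiplies the total length by at
most $1+\eps/\tau$. At the end, every edge satisfies
\[
u(e)\le\frac{\ln|E(H)|+\eps N/\tau}{\ln(1+\eps)}
\le(1+\eps)^2\frac N\tau.
\]
By~\eqref{eq:identity}, \eqref{eq:lower}, and~\eqref{eq:upper}, we have
$Wc_H(X,Y)\le c(X,Y)+\frac32\eps\lambda$. Hence
\[
\mathbb E\,c_F(X,Y)
\le\frac{(1+\eps)^2}{1-k\eps}\cdot2(k-1)
  \left(\frac{c(X,Y)}\lambda+\frac{3\eps}2\right)
\le2(k-1)\frac{c(X,Y)}\lambda+8k^2\eps.
\]
The last step uses $c(X,Y)\le\lambda$ and
$(1+\eps)^2/(1-k\eps)\le1+3k\eps$. Finally, $8k^2\eps<1/(10k)$.
\end{proof}

Put $p:=2$ if $k\le3$ and $p:=3$ if $k\ge4$.

\begin{definition}[Covering family]
\label{def:cover}
Let $\cP$ be a minimum $k$-cut with a distinguished lightest side $A$. A
family $\cF$ of forests on $V$, each with $k-1$ components, \emph{covers}
$\cP$ if the following hold.
\begin{enumerate}
\item[(i)] Some $F\in\cF$ has $c_F(A)\le p$.
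\item[(ii)] If $k=3$, $\cP=(A,B,C)$, and $A$ is not small, then some
$F\in\cF$ has $c_F(A)\le10$ and $c_F(B,C)\le2$.
\end{enumerate}
\end{definition}

\begin{corollary}[Coverage]
\label{cor:cover}
The forests of Lemma~\ref{lem:packing} cover every minimum $k$-cut. A
random sample of $O(k\log n)$ of them covers a fixed minimum $k$-cut with
high probability.
\end{corollary}

\begin{proof}
It suffices to show that a random forest satisfies each condition with
probability $\Omega(1/k)$. Since $c(A)\le2\lambda/k$, we have
$\mathbb E\,c_F(A)\le4-3.9/k$, which is at most $2.7$ when $k\le3$.
Markov's inequality gives $c_F(A)\le p$ with probability $\Omega(1/k)$.

In the setting of (ii), $c(B,C)=\lambda-c(A)\le\lambda/2$, so
$\mathbb E\,c_F(B,C)\le2+1/30$. The condition fails with probability at
most $2.7/11+(2+1/30)/3<0.93$.
\end{proof}

\subsection{Selecting the Light Cuts}

Set $M_2:=1$.

\begin{lemma}[Candidate list]
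\label{lem:list}
Given a family $\cF$, one can compute a list $\cL$ of at most $M_kn$ cuts
in $k^{O(k)}|\cF|n^p$ time. Suppose that $\cF$ covers $\cP$. If $k=2$, then
$\cL$ contains a minimum cut. If $k\ge3$ and $A$ is light, then $\cL$
contains $(A,V\setminus A)$.
\end{lemma}

\begin{proof}
Fix $F\in\cF$ and build its table. A set $S$ is determined by the roots of
$F$ that it contains and the edges of $F$ that leave it. Indeed, $S$ is the
symmetric difference of the components with those roots and the subtrees
below those edges. We can therefore enumerate the at most $2^kn^p$ cuts
with $c_F(S)\le p$, once each, and evaluate each in $O(k^2)$ time. Keep the
$M_kn$ lightest, using linear-time selection.

Write the kept cuts of all forests as incidence vectors, always using the
side that avoids a fixed vertex. Remove duplicates by radix sort, and again
keep the $M_kn$ lightest. The cut $(A,V\setminus A)$ is enumerated for some
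forest. For $k=2$, a cut of the same value survives both truncations. For
$k\ge3$, Lemma~\ref{lem:count} shows that no light cut is ever discarded.
\end{proof}

\section{Completing a Side of a Minimum \texorpdfstring{$3$}{3}-Cut}
\label{sec:three}

A matrix $g$ is \emph{Monge} if $g(i,j)+g(i',j')\le g(i,j')+g(i',j)$
whenever $i<i'$ and $j<j'$. The least entry of an $a\times b$ Monge matrix
can be found in $O(a+b)$ time, given constant-time access to its
entries~\cite{AKMSW87}. The same holds if all the inequalities are
reversed, by reversing the order of the columns.

\begin{lemma}[Completion]
\label{lem:completion}
Let $F$ be a forest on $V$ with two components, given with its table. Let
$A\subseteq V$ satisfy $c_F(A)\le10$ and $|V\setminus A|\ge2$. One can
deterministically compute a cut of $G-A$ in $O(n\log n)$ time. This cut is
minimum provided that $G-A$ has a minimum cut $(B,C)$ with $c(B,C)>0$ and
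$c_F(B,C)\le2$.
\end{lemma}

\begin{proof}
The forest $T:=F-A$ has at most $12$ components. Root each at its topmost
vertex, and let $X_e$ be the set of vertices of $T$ below an edge $e$. The
components and the sets $X_e$ are Boolean combinations of $O(1)$ subtrees
of $F$. Hence every capacity used below is available in constant time.

The letter $Z$ will range over the $O(1)$ unions of components of $T$. We
evaluate all cuts of $G-A$ of the form $Z$ or $Z\triangle X_e$, in $O(n)$
time. This finds a minimum cut if $c_F(B,C)\le1$. So assume that exactly
two edges $e^*,f^*$ of $T$ join $B$ to $C$. Then
$B=Z\triangle X_{e^*}\triangle X_{f^*}$ for some $Z$. Put $z:=c(B,C)$.

\paragraph{Locating the other edge.}
For each edge $e$ of $T$ we build a set $\Gamma(e)$ of $O(1)$ vertices. It
contains both ends of $e$. In addition, consider every component $K$ of
$T-e$ and every union $Y$ of other components with $c(K,Y)>0$. Add the
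vertices at which the running sum of $c(\{v\},Y)$, over $v\in K$ in
preorder, first reaches $\frac13$, $\frac23$, and all of $c(K,Y)$. Binary
search finds $\Gamma(e)$ in $O(\log n)$ time.

We claim that $\Gamma(e^*)$ meets $X_{f^*}$. Let $K$ be the component of
$T-e^*$ containing $f^*$, and put $L:=K\cap X_{f^*}$. Exchanging the names
of $B$ and $C$ if necessary, we have $L\subseteq B$ and
$K\setminus L\subseteq C$. Every other component of $T-e^*$ lies inside $B$
or inside $C$.

If $B=L$, then an end of $e^*$ lies in $L$. Otherwise, $Y:=B\setminus L$ is
a nonempty union of other components. Both $L$ and $Y$ have boundary at
least $z$ in $G-A$, while their union has boundary $z$. So
$c(L,Y)\ge z/2$ by~\eqref{eq:identity}. On the other hand,
$c(K\setminus L,Y)\le z$. Thus $L$ carries at least a third of $c(K,Y)$.
Since $L$ is consecutive within $K$ in preorder, it contains one of the
three added vertices. This proves the claim. By symmetry, $\Gamma(f^*)$
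meets $X_{e^*}$.

\paragraph{Forming blocks.}
A \emph{block} is a pair of disjoint edge sets, its rows and its columns.
Each set lies on one descending path and is ordered from the top. We
require that every row is above every column, or every column is above
every row, or no row is above or below any column.

Use a heavy-path decomposition to divide the edges of $T$ into descending
paths, so that the path from any vertex to its root meets $O(\log n)$ of
them. An edge $e$ \emph{selects} every heavy path met in this way from a
vertex of $\Gamma(e)$. By the claim, $e^*$ and $f^*$ select each other's
heavy paths.

For distinct heavy paths $P$ and $Q$, take as rows the edges of $P$ that
select $Q$, and as columns the edges of $Q$ that select $P$. An edge of $P$
is above all edges of $Q$ or above none, and vice versa. Dividing the rows
and columns accordingly gives at most four blocks. There are $O(n\log n)$
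selections in all, and radix sort assembles the nonempty blocks in
$O(n\log n)$ time.

For a single heavy path, form a block from its upper and lower halves, and
recurse on both halves. Altogether the blocks have $O(n\log n)$ rows and
columns, and one of them has $e^*$ and $f^*$ as a row and a column.

\paragraph{Searching a block.}
Fix a block and a set $Z$, and let
$g(e,f):=c_{G-A}(Z\triangle X_e\triangle X_f)$. Take a row $e$ above a row
$e'$, and a column $f$ above a column $f'$. Put
\[
D:=X_e\setminus X_{e'},\qquad D':=X_f\setminus X_{f'},\qquad
S:=Z\triangle X_{e'}\triangle X_{f'}.
\]
By the definition of a block, $D$ and $D'$ are disjoint, each lies on one
side of $S$, and whether they lie on the same side depends only on the
block and on $Z$. The four entries under consideration are the boundaries
of $S$ with neither, one, or both of $D,D'$ moved to the other side. In
their alternating sum only the edges between $D$ and $D'$ fail to cancel,
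so
\[
g(e,f)+g(e',f')-g(e,f')-g(e',f)=\pm2c(D,D').
\]
The sign is minus exactly when $D$ and $D'$ lie on the same side, so it is
constant on the block. Monge searching therefore minimizes $g$ over all
blocks and all $Z$ in $O(n\log n)$ time. Every entry is the value of a cut
of $G-A$, and one entry equals $z$.
\end{proof}

\section{Reducing Minimum \texorpdfstring{$k$}{k}-Cut to Minimum \texorpdfstring{$3$}{3}-Cut}
\label{sec:reduction}

Algorithm~\ref{alg:main} combines these tools. The construction of $\cF$ is
the only step in which its two versions differ. A call on fewer than $k$
vertices returns nothing.

\begin{algorithm}[H]
\caption{$\textsc{KCut}(G,k)$, for $k\ge2$}
\label{alg:main}
\begin{algorithmic}[1]
\State Form the graph $G'$ of Lemma~\ref{lem:perturb}. Record an arbitrary
  $k$-cut.
\State Construct a family $\cF$ of forests for $G'$ and $k$.
\State Compute the list $\cL$ of Lemma~\ref{lem:list} in $G'$.
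\If{$k=2$}
  \State Record the cut of $\cL$ that is lightest in $G'$.
\Else
  \State Let $\cA$ consist of both sides of every cut in $\cL$.
  \If{$k=3$}
    \For{$F\in\cF$ and $A\in\cA$ with $c_F(A)\le10$ and
      $|V\setminus A|\ge2$}
      \State Apply Lemma~\ref{lem:completion} in $G'$, and record its cut
        together with the side $A$.
    \EndFor
    \State Keep in $\cA$ only the two sides of the cut of $\cL$ that is
      lightest in $G'$.
  \EndIf
  \For{$A\in\cA$}
    \State Record $\textsc{KCut}(G-A,k-1)$ together with the side $A$.
  \EndFor
\EndIf
\State \Return the recorded $k$-cut of least value in $G$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]
\label{lem:correct}
Let $\cP$ be a minimum $k$-cut of $G'$ with lightest side $A$. Suppose that
$\cF$ covers $\cP$, and that the recursive call on $G-A$, if it is made, is
correct. Then Algorithm~\ref{alg:main} returns a minimum $k$-cut of $G$.
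\end{lemma}

\begin{proof}
Every recorded partition is a $k$-cut, so it suffices that an optimum is
recorded. For $k=2$ this follows from Lemmas~\ref{lem:perturb}
and~\ref{lem:list}. For $k\ge3$, the same lemmas show that $A$ is light in
$G'$ and enters $\cA$. Since $\cP$ is also minimum in $G$, a correct
recursive call on $G-A$ yields an optimum.

That call is always made when $k\ge4$. It is also made when $k=3$ and $A$
is small: there are at most two atoms, so $(A,V\setminus A)$ is the only
small cut and hence the lightest in $\cL$.

In the remaining case, $\cP=(A,B,C)$ and $A$ is not small. Then $(B,C)$ is
a minimum cut of $G'-A$, and its value is at least $\lambda_3(G')/3>0$.
Lemma~\ref{lem:completion}, applied to the forest in
Definition~\ref{def:cover}(ii), yields a minimum $3$-cut of $G'$, and thus
of $G$.
\end{proof}

\begin{lemma}[Running time]
\label{lem:time}
Suppose that every call constructs at most $s$ forests in time at most
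$t_0$, where $s\ge1$. For $k\ge3$, Algorithm~\ref{alg:main} takes
$k^{O(k^2)}n^{k-3}(t_0+sn^2\log n)$ time.
\end{lemma}

\begin{proof}
Recursive calls receive the unperturbed capacities, so numbers do not grow.
The value of a partition in $G$ is its value in $G'$ divided by $n$ and
rounded down, so recorded partitions need not be evaluated again.

A call with $k=2$ takes $O(t_0+sn^2)$ time. A call with $k=3$ makes
$O(sn)$ completions and at most two recursive calls, for a total of
$O(t_0+sn^2\log n)$. A call with $k\ge4$ takes $t_0+k^{O(k)}sn^3$ time
itself, and makes at most $2M_kn=k^{O(k)}n$ calls with parameter $k-1$. The
bound follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, randomized bound]
Construct $\cF$ using Lemmas~\ref{lem:random} and~\ref{lem:packing} and the
sample of Corollary~\ref{cor:cover}. If $H$ has more than $k-1$ components,
take $\cF=\emptyset$. Whatever the random choices, $s=O(k\log n)$ and
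$t_0=k^{O(1)}n^2\log^2n$, so Lemma~\ref{lem:time} gives the running time.
By Lemma~\ref{lem:correct}, the answer is optimum if coverage holds in the
fewer than $k$ calls along one branch of the recursion. This happens with
high probability.
\end{proof}

\section{Derandomizing the Algorithm}
\label{sec:det}

It remains to build a skeleton deterministically. We use the following form
of expander decomposition. It is Corollary~2.5 of Li and
Saranurak~\cite{LS21}, with their parameter $r$ a large constant; see
also~\cite{LP20}.

\begin{theorem}[Expander decomposition~\cite{LS21}]
\label{thm:expander}
Let $J$ be a graph with $m$ edges, integer capacities in $[1,U]$, and
integer vertex demands $d(v)\in[0,U]$ that are not all zero, where
$m,U\le n^{O(1)}$. Let $0<\gamma\le1$. In $\tO(|V(J)|+m(mU)^{1/10})$
deterministic time, one can partition $V(J)$ into clusters $V_i$ such that
$\sum_ic_J(V_i)\le\gamma\,d(V(J))$ and
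\[
c_J(S,V_i\setminus S)\ge\frac\gamma\kappa\min\{d(S),d(V_i\setminus S)\}
\qquad\text{for all }i\text{ and }S\subseteq V_i.
\]
Here $\kappa=\log^{O(1)}n$.
\end{theorem}

We also use the Schatten norm $\|X\|_q:=(\operatorname{tr}X^q)^{1/q}$ of a
real symmetric matrix, for even $q\ge2$. It is at least the operator norm.
Ball, Carlen, and Lieb~\cite{BCL94} proved that
\begin{equation}
\label{eq:bcl}
\left(\frac{\|X+Y\|_q^q+\|X-Y\|_q^q}2\right)^{2/q}
\le\|X\|_q^2+(q-1)\|Y\|_q^2.
\end{equation}

\subsection{A Cut Sparsifier in Nearly Quadratic Time}

\begin{lemma}[Thinning]
\label{lem:thin}
For $1/\log^{O(1)}n\le\delta<1$ there is an integer
$\Delta=\log^{O(1)}n$ with the following property. Let $J$ be an unweighted
multigraph with at most $b$ vertices and $m$ edges, where
$4b\Delta\le m\le n^{O(1)}$. In $\tO(m^2)$ deterministic time, one can
delete at least $m/8$ edges and double the capacity of some others, so that
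every cut changes by a factor within $1\pm\delta$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:expander} with $\gamma=1/2$ and the degrees as
demands, treating parallel edges as one weighted edge. At most $m/2$ edges
join different clusters. Let $E'$ consist of the edges inside clusters
whose two ends have degree at least $\Delta$. Then
$|E'|\ge m/2-b\Delta\ge m/4$.

Split each vertex $v$ of degree at least $\Delta$ into
$\lceil d(v)/\Delta\rceil\le2d(v)/\Delta$ copies, giving each copy at most
$\Delta$ edges of $E'$. There are at most $4m$ copies. Greedy edge coloring
divides $E'$ into at most $2\Delta$ matchings on the copies. Their
Laplacians $L_j$ have operator norm at most $2$. For an even $q=O(\log n)$
with $q\ge\log_2(4m)$, this gives $\|L_j\|_q\le4$.

Starting from $X=0$, add each $L_j$ to $X$ with the sign that gives the
smaller value of $\|X\|_q$. By~\eqref{eq:bcl}, the final matrix has
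$\|X\|_q^2\le32q\Delta$. The matrices $X\pm L_j$ have $O(m)$ rows and
$O(m)$ nonzero entries. So each trace is computed exactly by $q$ products
of a sparse and a dense integer matrix, in $\tO(m^2)$ time.

Delete the matchings with sign $-1$ and double those with sign $+1$. By
negating all signs if necessary, we delete at least half of $E'$.

Consider a set $S$. Complementing $S$ within a cluster does not change
which edges of $E'$ it cuts. Do so wherever it reduces the demand of $S$,
and let $x$ be the indicator vector of the copies of the resulting set. The
boundary of $S$ changes by $x^{\mathsf T}Xx$, and
\[
\|x\|_2^2\le\frac2\Delta\sum_i\min\{d(S\cap V_i),d(V_i\setminus S)\}
\le\frac{4\kappa}\Delta c_J(S).
\]
Thus $|x^{\mathsf T}Xx|\le4\kappa\sqrt{32q/\Delta}\,c_J(S)$. Take
$\Delta:=\lceil512q\kappa^2/\delta^2\rceil$.
\end{proof}

\begin{lemma}[Sparsifier]
\label{lem:sparsifier}
Let $J$ have at most $n$ vertices and integer capacities at most $n^3$. In
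$\tO(n^2)$ deterministic time, one can compute a graph with $\tO(n)$ edges
and integer capacities that preserves every cut of $J$ within a factor
of~$2$.
\end{lemma}

\begin{proof}
Number the vertices, and pad their number to a power of two. Using binary
expansions, replace each edge by parallel edges whose capacities are powers
of two. Let $w=O(\log n)$ be the number of powers of two up to $2n^4$. Take
$\Delta$ from Lemma~\ref{lem:thin} with
$\delta:=1/(22\lceil\log_2n\rceil)$, and put $D:=16w\Delta$.

For dyadic intervals $I,I'$ of equal length $b$, let $J[I,I']$ consist of
the edges $uv$ with $u<v$, $u\in I$, and $v\in I'$. For $b=1,2,4,\dots$ we
replace each such graph by one on $I\cup I'$ that has at most $Db$ edges
and preserves its cuts within $(1\pm\delta)^{11\log_2b}$. This is within a
factor of $2$, so no capacity ever exceeds $2n^4$. For $b=1$ there is
nothing to do.

For $b>1$, take the union of the replacements of the four half-size pieces.
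It has at most $2Db$ edges. While more than $Db$ remain, group the edges by
capacity and apply Lemma~\ref{lem:thin} to every group with at least
$8b\Delta$ edges. The other groups hold at most $Db/2$ edges, so each round
removes at least $1/16$ of all edges. As $(15/16)^{11}<1/2$, eleven rounds
suffice, which gives the stated accuracy.

For each $b$ there are $O((n/b)^2)$ pairs $I,I'$, and each takes $\tO(b^2)$
time. The last graph built is the sparsifier.
\end{proof}

\subsection{Ordering the Vertices}

For the rest of the section, $G$, $\lambda$, and $\eps$ are as in
Section~\ref{sec:light}. Given an order of $V$, a \emph{break} of a set $S$
is a pair of consecutive vertices that $S$ separates.

\begin{lemma}[An order with few breaks]
\label{lem:order}
Given an estimate $\Lambda$, one can deterministically order $V$ in
$\tO(n^2)$ time so that every $S$ with $c(S)\le\lambda$ has at most $t$
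breaks, for an explicit integer $t=(k\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Replace each capacity by $\min\{n^3,\lfloor n^3c(e)/\Lambda\rfloor\}$. A set
that is not small in $G$ now has boundary at least
$n^3/k-n^2/4\ge n^3/(2k)$. Apply Lemma~\ref{lem:sparsifier}, and call the
result $J$. Then
\[
c_J(S)\ge\frac{n^3}{4k}\quad\text{if $S$ is not small in $G$},
\qquad
c_J(S)\le2kn^3\quad\text{if }c(S)\le\lambda.
\]

We build a tree on $V$ in $\lceil\log_2n\rceil$ rounds, starting with the
set of terminals $R:=V$. In each round, apply Theorem~\ref{thm:expander} to
$J$ with $\gamma=1/(16k)$, demand $n^3$ at terminals, and demand zero
elsewhere. In every cluster, link the terminals by an arbitrary path, and
keep only one of them as a terminal. Since $J$ has $\tO(n)$ edges and
capacities at most $2n^4$, a round takes $\tO(n^{3/2})$ time.

The boundaries of the clusters in $J$ add up to at most $n^3|R|/(16k)$. So
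at most $|R|/4$ clusters are not small, and by Lemma~\ref{lem:atoms} fewer
than $k$ are small. Hence $|R|$ drops to at most $|R|/4+k$, and at most
$2k$ terminals survive all rounds. Link these by one more path. The links
now form a spanning tree.

Let $c(S)\le\lambda$. The number of links of one round that cross $S$ is at
most
\[
2\sum_i\min\{|R\cap V_i\cap S|,\,|(R\cap V_i)\setminus S|\}
\le\frac{32k\kappa}{n^3}c_J(S)\le64k^2\kappa.
\]
So at most $64k^2\kappa\lceil\log_2n\rceil+2k$ tree edges cross $S$. Order
$V$ by a preorder traversal. The tree paths between consecutive vertices
use each edge at most twice, so the number of breaks is at most twice this
bound.
\end{proof}

\subsection{The Deterministic Skeleton}

\begin{lemma}[Deterministic skeleton]
\label{lem:det}
Given an estimate $\Lambda$, one can deterministically compute a skeleton
of scale $W=\Lambda/(k\log n)^{O(1)}$ in $k^{O(1)}\tO(n^2)$ time.
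\end{lemma}

\begin{proof}
Number the vertices in the order of Lemma~\ref{lem:order}. Put
$\eta:=\eps/4$ and $W:=\eps\Lambda/(2ta)$, where the integer
$a=(k\log n)^{O(1)}$ is chosen below. View an edge $uv$ with $u<v$ as the
point $(u,v)$. A \emph{rectangle} is a product of two dyadic intervals, of
any lengths. There are $O(n^2)$ rectangles, and each point lies in
$O(\log^2n)$ of them.

We round each $x_e:=c(e)/W$ to an adjacent integer $h_e$ by the method of
conditional expectations~\cite{Rag88}. Process the edges one at a time. For
a rectangle $Q$, let $x(Q)$ and $h(Q)$ denote the sums over the processed
edges in $Q$, and define
\[
\Phi:=\sum_Q\sum_{\sigma=\pm1}
\exp\bigl(\sigma\eta\,(h(Q)-x(Q))-\eta^2x(Q)\bigr).
\]
Under unbiased random rounding, $h_e-x_e$ has mean zero, absolute value at
most one, and variance at most $x_e$. Hence
$\mathbb E\exp(\sigma\eta(h_e-x_e))\le\exp(\eta^2x_e)$, and one of the two
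choices does not increase $\Phi$. We compare the choices on the
$O(\log^2n)$ affected terms to additive accuracy $n^{-2}$, for which
$O(\log n)$ bits suffice. Then $\Phi$ stays $O(n^2)$, and at the end every
rectangle satisfies
\begin{equation}
\label{eq:rectangle}
|h(Q)-x(Q)|\le\eta\,x(Q)+O(\eta^{-1}\log n).
\end{equation}

Let $H$ have $h_e$ copies of each edge $e$, together with $a$ additional
edges between every two consecutive vertices. The additional edges
contribute exactly $\eps\Lambda/(2t)$ to $Wc_H(S)$ for each break of $S$.
Put $t':=2kt/\eps$.

Suppose that $S$ has at least $t'$ breaks. Then
$Wc_H(S)\ge k\Lambda\ge\lambda$, which gives~\eqref{eq:lower}. Moreover,
$c(S)>\lambda$ by Lemma~\ref{lem:order}, so~\eqref{eq:upper} does not
apply.

Otherwise, $S$ and $V\setminus S$ are disjoint unions of $O(t'\log n)$
dyadic intervals. The edges leaving $S$ are then exactly those in a union
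of $O(t'^2\log^2n)$ disjoint rectangles. By~\eqref{eq:rectangle}, the
contribution of the rounded edges to $Wc_H(S)$ differs from $c(S)$ by at
most
\[
\eta\,c(S)+O(W\eta^{-1}t'^2\log^3n).
\]
Choose $a$ so that the second term is at most $\eps\Lambda/4$. This
gives~\eqref{eq:lower}. If $c(S)\le\lambda$, the rounding error is at most
$\eps\lambda/2$. In that case $S$ has at most $t$ breaks, so the additional
edges contribute at most $\eps\lambda/2$. This gives~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, deterministic bound]
In each call, try as $\Lambda$ all $O(\log n)$ powers of two between $1$
and the total capacity of $G'$. For each, run the procedures of
Lemmas~\ref{lem:det} and~\ref{lem:packing} on $G'$, discarding the guess if
$H$ has more than $k-1$ components. Their running times do not depend on
$\Lambda$ being an estimate. Let $\cF$ contain all the forests produced.

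One guess satisfies $\Lambda\le\lambda_k(G')<2\Lambda$ and is therefore an
estimate. By Corollary~\ref{cor:cover}, $\cF$ covers every minimum $k$-cut
of $G'$. Lemma~\ref{lem:correct} and induction on $k$ show that the
algorithm is correct. Finally, $s=(k\log n)^{O(1)}$ and
$t_0=(k\log n)^{O(1)}n^2$, with exponents independent of $k$.
Lemma~\ref{lem:time} gives the running time
$k^{O(k^2)}n^{k-1}\log^{O(1)}n$.
\end{proof}

\end{document}
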